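\documentclass[british,a4paper,12pt]{amsart}
\usepackage{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=5em]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\tikzset{v/.style={circle,fill,inner sep=1.4pt}}
\title[Hamiltonicity with Faces up to Size 7 is NP-Complete]{Hamiltonicity is NP-Complete for Cubic Planar Graphs with Faces up to Size 7,\\ and up to Size 10 if Bipartite}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
A cubic, $2$-connected plane graph is known to be Hamiltonian if its faces have size up to $6$, or if it is bipartite and its faces have size up to $8$. We prove that deciding Hamiltonicity becomes NP-complete at the very next face size, namely $7$ and $10$, respectively. The bound $7$ holds even for $3$-connected graphs, where the previous bound was $177$.

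Together with the recent proof of Barnette's conjecture, this settles the complexity of the problem for every bound on the face size, with or without bipartiteness and for connectivity $2$ or $3$. In each case, either all graphs are Hamiltonian or the problem is NP-complete. Our proofs do not use a computer.
\end{abstract}
\maketitle

\section{Introduction}
A \emph{Hamiltonian cycle} is a cycle through all vertices of a graph. Since Tutte \cite{Tut46} refuted Tait's conjecture that every cubic, planar, $3$-connected graph has one, two additional hypotheses have received most of the attention: that the faces are even, and that the faces are small. Some such hypothesis is needed for a satisfactory theory, as the following result shows.

\begin{theorem}[Garey, Johnson, Tarjan 1976 \cite{GJT76}, Akiyama, Nishizeki, Saito 1980 \cite{ANS80}]
Deciding Hamiltonicity is NP-complete for cubic, planar, $3$-connected graphs, and also for cubic, bipartite, planar, $2$-connected graphs.
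\end{theorem}

A cubic, bipartite, planar and $3$-connected graph is called a \emph{Barnette graph}. Barnette's conjecture from 1969 concerns these graphs. Goodey \cite{Goo75} proved it for faces of size up to $6$, and it has now been proved in full; see \cite{Li26} for an exposition.

\begin{theorem}[OpenAI 2026 \cite{OAI26}]\label{thm-barnette}
Every Barnette graph is Hamiltonian.
\end{theorem}

Goodey's result has two further generalisations, which Theorem \ref{thm-barnette} does not contain. The $3$-connected case of the first one was conjectured by Barnette and Goodey and is due to Kardo\v s.

\begin{theorem}[Kardo\v s 2020 \cite{Kar20}, Shao, Wu 2025 \cite{SW25}]\label{thm-six}
Every cubic, $2$-connected plane graph with faces of size up to $6$ is Hamiltonian.
\end{theorem}

\begin{theorem}[Schnieders 2025 \cite{Sch25}]\label{thm-eight}
Every cubic, bipartite, connected plane graph with faces of size up to $8$ is Hamiltonian.
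\end{theorem}

Neither bound can be raised. Zaks \cite{Zak82} found a cubic, $3$-connected, non-Hamiltonian plane graph with faces of size up to $7$, and \cite{Sch25} contains a bipartite example with faces of size up to $10$. These examples leave open whether the theorems merely acquire a describable family of exceptions, or whether they break down altogether. The closest earlier hardness result that we know of is far from these bounds, and we know of none for bipartite graphs with bounded faces.

\begin{theorem}[Najt, DeFord, Solomon 2019 {\cite[Section 2.5.1]{NDS19}}]
Deciding Hamiltonicity is NP-complete for cubic, $3$-connected plane graphs with faces of size up to $177$.
\end{theorem}

Our main result closes both gaps.

\begin{theorem}[See Theorem \ref{thm-main}]\label{thm-intro}
Deciding Hamiltonicity is NP-complete for
\begin{enumerate}
\item cubic, $3$-connected plane graphs with faces of size up to $7$, and
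\item cubic, bipartite, $2$-connected plane graphs with faces of size up to $10$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor-table}
For every $k$, Table \ref{t:dichotomy} describes the Hamiltonicity of cubic plane graphs with faces of size up to $k$. In particular, as soon as one of these classes contains a non-Hamiltonian graph, deciding Hamiltonicity in it is NP-complete.
\end{corollary}

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c}
Class&All graphs Hamiltonian&NP-complete\\\hline
$2$-connected&$k\le6$&$k\ge7$\\
$3$-connected&$k\le6$&$k\ge7$\\
bipartite, $2$-connected&$k\le9$&$k\ge10$\\
bipartite, $3$-connected&all $k$&never
\end{tabular}
\medskip
\caption{The middle column is Theorems \ref{thm-barnette}--\ref{thm-eight}. The three hardness thresholds are new.}
\label{t:dichotomy}
\end{table}

The obstacle to Theorem \ref{thm-intro} is Euler's formula. The average face has size almost $6$, so the bound $7$ leaves about one spare edge per face. A gadget that forces or forbids an edge enlarges the faces around it by several edges. Hence, large faces cannot simply be subdivided by gadgets, as is done in \cite{NDS19}.

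Instead, we let constraints travel. We grow the graph as a disc and always know which of its outgoing edges a Hamiltonian cycle must use. A single forbidden edge can be moved along the boundary of the disc any distance, and it leaves behind a row of small faces whose edges are all determined. No gadget is needed for this. The delicate point is to produce arbitrarily many such travelling constraints without ever creating a face of size $8$. This is done in Lemma \ref{lem:stock}.

We reduce from a problem of Demaine and Rudoy \cite{DR18}, and we use their translation of it into a system of curves. Our basic gadgets are built from Tutte's graph with a forced edge \cite{Tut46} and from the insertion of a cube into an edge, in the spirit of \cite{GJT76,ANS80}. Describing planar curves by cups and caps is standard in knot theory. Some consequences and open problems are collected in Section \ref{sec:prospect}.

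\section{Preliminaries}
Graphs are finite and simple unless they are called multigraphs. The \emph{size} of a face is the number of edges on its boundary. We use three standard facts.
\begin{itemize}
\item A connected, cubic plane multigraph is a $3$-connected graph if and only if its dual has no loops and no parallel edges.
\item A connected plane graph is bipartite if all its faces have even size.
\item A connected, cubic, bipartite graph is $2$-connected, see \cite[Lemma 5.1]{Sch25}.
\end{itemize}

\begin{definition}[Pole]
A \emph{pole} is a connected plane multigraph in a disc, together with at least two \emph{legs}, which are edges from a vertex to the boundary circle. Every vertex is incident with three edges, legs included. The regions between consecutive legs are the \emph{sides} of the pole, and the other regions are its \emph{closed faces}. The \emph{length} of a side is the number of vertices on the boundary walk from one of its legs to the other, including both ends.
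\end{definition}

Thus, a side has length $1$ if its legs start at the same vertex. The mirror image of a pole may always be used in its place.

\begin{definition}[Cover]
A \emph{cover} of a pole is a set of edges, legs allowed, that contains exactly two edges at every vertex and contains no cycle. It consists of paths from legs to legs. Hence, it contains an even number of legs and defines a \emph{pairing} of them.
\end{definition}

\begin{definition}[Junction]
A \emph{junction} is a small disc with cyclically numbered \emph{terminals} on its boundary and two \emph{states}, each of which is a non-crossing pairing of the terminals. We use three types:
\[
\begin{array}{lll}
\mathsf H:&\{12,34,56\},&\{23,45,61\},\\
\mathsf O:&\{12,34,56,78\},&\{23,45,67,81\},\\
\mathsf R:&\{14,23,56,78\},&\{12,38,45,67\}.
\end{array}
\]
Each type is invariant under the reflection that fixes terminal $2$.
\end{definition}

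\begin{definition}[Diagram]
A \emph{diagram} consists of junctions and disjoint curves, called \emph{strands}, in a disc. A strand is closed or runs between terminals or points of the boundary circle, and every terminal lies on exactly one strand. The boundary points on strands are the \emph{ends} of the diagram. Choosing a state for each junction turns the diagram into a system of disjoint curves. The choice is \emph{admissible} if none of these curves is closed. In that case, it defines a pairing of the ends.
\end{definition}

\begin{definition}[Program]
A \emph{program} is a sequence of steps that change a row of points. It starts and finishes with a single point. There are three kinds of steps.
\begin{itemize}
\item A \emph{cup} inserts two adjacent points, which are connected by a new strand.
\item A \emph{cap} connects two adjacent points and removes them from the row.
\item A \emph{junction step} takes a junction with $2h$ terminals and connects $2h-1$ consecutive points to its terminals other than $2$. Terminal $2$ replaces these points in the row.
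\end{itemize}
A program draws a diagram whose ends are the initial and the final point. It is \emph{solvable} if this diagram has an admissible choice of states.
\end{definition}

\emph{Breaking} a vertex of degree $4$ in a multigraph means replacing it by four vertices of degree $1$, one for each incident half-edge.

\begin{theorem}[Demaine, Rudoy 2018 \cite{DR18}]\label{thm-trvb}
It is NP-complete to decide whether a $4$-regular planar multigraph can be turned into a tree by breaking some of its vertices.
\end{theorem}

\section{Realising Diagrams via Poles}
We first restate Theorem \ref{thm-trvb} for programs, and then describe the moves by which a pole can imitate a program.

\begin{lemma}\label{lem:programs}
It is NP-hard to decide whether a program is solvable, both for programs whose junctions are all of type $\mathsf O$ and for programs whose junctions are all of types $\mathsf H$ and $\mathsf R$.
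\end{lemma}
\begin{proof}
Let $M$ be a $4$-regular plane multigraph. Replace each edge by two parallel strands and each vertex by an $\mathsf O$-junction, such that the four half-edges arrive at the terminal pairs $12$, $34$, $56$ and $78$. The first state of the junction corresponds to breaking the vertex, and the second one to keeping it. For any choice of states, the curves bound a thin neighbourhood of the resulting plane multigraph. So there is exactly one curve if and only if this multigraph is a tree.

An $\mathsf O$-junction can be simulated as follows. Place an $\mathsf R$-junction with terminals $1,\dots,8$ next to an $\mathsf H$-junction with terminals $1',\dots,6'$, numbered in the opposite sense, and connect $i$ to $i'$ for $i=1,2,3$. The free terminals have the cyclic order $4,5,6,7,8,6',5',4'$. Two of the four choices of states create the closed curves $2\,3\,3'\,2'$ and $1\,2\,2'\,1'$, respectively. The other two yield the pairings
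\[
\{56,\,78,\,6'5',\,4'4\}\qquad\text{and}\qquad\{45,\,67,\,86',\,5'4'\},
\]
which are the states of an $\mathsf O$-junction.

In either version, cut a strand on the outer boundary, and pull one new end to the bottom and the other to the top. A choice of states is now admissible if and only if it gave exactly one curve before. Draw the diagram with polynomially many line segments in general position. Bend the strands near each junction so that terminal $2$ points upwards and all other terminals point downwards. Then sweep a horizontal line upwards. Local minima, local maxima and junctions are the steps of the desired program.
\end{proof}

\begin{definition}[Realisation]
Let every leg of a pole be labelled \emph{forced} or \emph{blocked}, and identify the forced legs, in their cyclic order, with the ends of a diagram. The pole \emph{realises} the diagram if
\begin{itemize}
\item the legs contained in any cover are precisely the forced legs, and
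\item the pairings of the covers are precisely the pairings of the admissible choices.
\end{itemize}
Two forced legs are \emph{linked} if they are the ends of one strand.
\end{definition}

The \emph{word} of such a pole lists its legs and the lengths of its sides in cyclic order. We write $\mid$ for a forced leg and $\circ$ for a blocked leg.

\begin{definition}[Moves]
We use the following moves, see Figure \ref{f:moves} and Table \ref{t:moves}.
\begin{itemize}
\item A \emph{fork} attaches a new vertex with two forced legs to a blocked leg.
\item A \emph{merge} attaches a new vertex with one blocked leg to two consecutive forced legs.
\item A \emph{join} turns two consecutive legs with the same label into one edge.
\item A \emph{rung} attaches one new vertex to each of two consecutive linked legs, connects the two new vertices, and gives each of them a forced leg.
\item A \emph{pass} is a fork followed by a merge with the next forced leg. A \emph{turn} is a merge followed by a fork at the new leg.
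\item A \emph{gluing} turns a forced leg of the pole and a forced leg of a second pole into one edge.
\end{itemize}
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\foreach \x/\t in {0/Fork,2.3/Merge,4.6/Join,6.9/Rung,9.2/Pass,11.5/Turn}{
\fill[gray!30] (\x-0.85,-0.25) rectangle (\x+0.85,0);
\node at (\x,-0.6) {\t};}
\draw[dashed] (0,0)--(0,0.6);
\draw[very thick] (-0.45,1.3)--(0,0.6)--(0.45,1.3);
\draw[very thick] (1.8,0)--(2.3,0.6)--(2.8,0);
\draw[dashed] (2.3,0.6)--(2.3,1.3);
\draw[very thick] (4.1,0) arc (180:0:0.5);
\draw[very thick] (6.4,0)--(6.4,1.3) (7.4,0)--(7.4,1.3);
\draw[dashed] (6.4,0.6)--(7.4,0.6);
\draw[dashed] (8.7,0)--(8.7,0.6) (9.7,0.6)--(9.7,1.3);
\draw[very thick] (8.7,1.3)--(8.7,0.6)--(9.7,0.6)--(9.7,0);
\draw[very thick] (11,0)--(11.5,0.4)--(12,0) (11,1.3)--(11.5,0.9)--(12,1.3);
\draw[dashed] (11.5,0.4)--(11.5,0.9);
\foreach \x/\y in {0/0.6,2.3/0.6,6.4/0.6,7.4/0.6,8.7/0.6,9.7/0.6,11.5/0.4,11.5/0.9}
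\node[v] at (\x,\y) {};
\end{tikzpicture}
\caption{The moves. The old pole is shaded. Thick edges lie in every cover and dashed edges in none.}
\label{f:moves}
\end{figure}

\begin{table}[ht]
\centering
\begin{tabular}{l|r@{$\;\to\;$}l|c|l}
Move&\multicolumn{2}{c|}{Word}&New face&Diagram\\\hline
Fork&$s\circ t$&$(s+1)\mid1\mid(t+1)$&none&cup\\
Merge&$s\mid n\mid t$&$(s+1)\circ(t+1)$&$n+1$&cap\\
Join&$s\mid n\mid t$&$s+t$&$n$&cap\\
&$s\circ n\circ t$&$s+t$&$n$&unchanged\\
Rung&$s\mid n\mid t$&$(s+1)\mid2\mid(t+1)$&$n+2$&unchanged\\
Pass&$s\circ n\mid t$&$(s+1)\mid2\circ(t+1)$&$n+2$&unchanged\\
Turn&$s\mid n\mid t$&$(s+2)\mid1\mid(t+2)$&$n+1$&cap, then cup
\end{tabular}
\medskip
\caption{The effect of a move \emph{at} a side of length $n$, and of a fork}
\label{t:moves}
\end{table}

\begin{definition}[Junction Poles]
The \emph{junction poles} of types $\mathsf H$ and $\mathsf O$ are the cycles of length $6$ and $8$ with a leg at every vertex. The junction pole of type $\mathsf R$ is the cycle $u\,x_1x_2x_3\,v\,x_4x_5x_6x_7x_8$ with the chord $uv$ and with leg $i$ at $x_i$. Its closed faces have sizes $5$ and $7$. \emph{Attaching} a junction pole means connecting its legs other than leg $2$ to consecutive forced legs, and labelling leg $2$ as forced.
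\end{definition}

All sides of a junction pole have length at most $3$, and the two sides next to leg $2$ have length $2$.

\begin{lemma}[Realising Diagrams via Moves]\label{lem:moves}
Let a pole realise a diagram. After a move from Table \ref{t:moves}, it realises the diagram stated there. After attaching a junction pole, it realises the diagram extended by a junction step. Gluing two poles connects the corresponding ends of their diagrams.
\end{lemma}
\begin{proof}
A cover of the new pole restricts to a cover of the old one, so it contains exactly the forced ones among the old legs. This settles joins and gluings. The vertex of a fork has to use both new legs, and the vertex of a merge cannot use its new leg. The edge between the two vertices of a rung would close a cycle with the path between the linked legs. So this edge is unused and both new legs are used.

In an attached junction pole, all legs other than leg $2$ are used. By parity, so is leg $2$. For types $\mathsf H$ and $\mathsf O$, the remaining edges of the cover form one of the two perfect matchings of the cycle. For type $\mathsf R$, every $x_i$ needs exactly one further edge. If $x_2x_3$ is used, then the cover consists of the legs and the paths $x_1uvx_4$, $x_2x_3$, $x_5x_6$ and $x_7x_8$. If $x_1x_2$ is used, we get the mirror image. These are the two states of $\mathsf R$.

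Conversely, extending a cover of the old pole by the edges just described gives a cover of the new pole if and only if no cycle arises. This is the case if and only if no curve is closed in the diagram.
\end{proof}

The following notions will be used to control connectivity.

\begin{definition}[Proper Pole, Clean Side]
A pole is \emph{proper} if every edge, legs included, separates two different regions and no two regions share more than one edge. A side is \emph{clean} if it shares no edge with any side other than its two neighbours.
\end{definition}

A side of length $1$ is clean. So is a side of length $2$ whose only edge apart from its legs lies on a closed face.

\begin{lemma}\label{lem:proper}
A proper pole with at least three legs stays proper under forks, rungs and gluings with proper poles. If it has at least four legs, then it stays proper under a turn at any side that has a clean neighbour.
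\end{lemma}
\begin{proof}
A fork or a rung creates one new region, which shares one edge with each of two or three different old regions. A gluing identifies two regions of one pole with two regions of the other, along with their common edge. A turn at a side $n$ adds an edge between the two neighbours of $n$ and then performs a fork. These neighbours are not consecutive, and one of them is clean. Hence, they had no common edge before.
\end{proof}

\section{Suitable Poles}
In this section, we turn a program into a graph. In both constructions, we first build a pole with a stock of \emph{shuttles}, which travel along the boundary and keep the sides short. The basic gadgets $\Gamma$, $K$ and $K'$ are constructed in Appendix \ref{sec:gadgets}.

\subsection*{Bipartite graphs}
By Lemma \ref{lem:gamma}, there is a pole $\Gamma$ with the word $\mid3\circ3\mid5$ that realises a single strand. Its closed faces have even size up to $10$.

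\begin{lemma}\label{lem:bipartite}
Given a program whose junctions are of type $\mathsf O$, one can construct in polynomial time a cubic, bipartite, $2$-connected plane graph with faces of size up to $10$ that is Hamiltonian if and only if the program is solvable.
\end{lemma}
\begin{proof}
Let the program have $L$ steps and put $W=2L+3$. Arrange $W+1$ copies of $\Gamma$ in a chain by connecting forced legs of consecutive copies through a new vertex. Draw the blocked legs of the copies on one side of the chain and the third edges of the new vertices, as legs, on the other side. The latter legs are blocked, because the other two edges at a new vertex lie in every cover. We obtain the word
\[
\mid_z6\circ7\circ\dots\circ7\circ6\mid_r3\circ7\circ\dots\circ7\circ3,
\]
where the two forced legs $z$ and $r$ are linked. The $W$ blocked legs between $z$ and $r$ form the \emph{stock} of shuttles. The other $W+1$ blocked legs are \emph{anchors}.

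The shuttle next to $r$ passes $r$, which closes a face of size $8$, and is forked. This yields $8\mid_r3\mid1\mid_q5\,\circ$. The leg between $r$ and $q$ is linked to $q$ and serves as the initial point of the program. From now on, the legs between $r$ and $q$ represent the current row.

To \emph{send} a shuttle, let it pass all forced legs ahead of it up to and including $q$, and then join it with the first anchor. Suppose that the side in front of the shuttle has even length up to $8$, that the subsequent sides before $q$ have odd length up to $7$, that the side after $q$ has odd length up to $9$, and that there are at least two anchors. By Table \ref{t:moves}, sending closes only faces of even size up to $10$ and does not change the diagram. The side behind the shuttle grows by $1$, all sides between passed legs get length $3$, and the side after $q$ gets length $2+7=9$. Sending the next shuttle of the stock therefore yields the \emph{standard word}
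\[
\mid_z6\circ7\circ\dots\circ7\circ8\mid_r3\mid3\mid\dots\mid3\mid_q9\circ7\circ\dots\circ7\circ3.
\]
We carry out each step of the program and return to a standard word, as follows.

\emph{Cup.} Let the next shuttle of the stock pass forced legs until it reaches the required position, and fork it. This gives $\mid3\mid1\mid5\mid$. Send another shuttle from the stock.

\emph{Cap.} Merge the two legs, which closes a face of size $4$ and gives $4\circ4$. Send the new blocked leg as a shuttle. It leaves behind a side of length $5$. Send another shuttle from the stock.

\emph{Junction step.} Consider the seven legs involved. Glue a copy of $\Gamma$ to the second one, so that $3\mid3$ becomes $8\mid3\circ6$, and send the new blocked leg as a shuttle. This leaves $8\mid4$. Do the same with the fourth leg and then with the sixth leg. The sides between the seven legs now have lengths $8,4,8,4,8,4$. Attach the junction pole of type $\mathsf O$. This closes faces of sizes $10$ and $6$ and gives $5\mid5$. Send a shuttle from the stock.

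The stock suffices, since the opening uses two shuttles and every step uses at most two. If the row has $N$ points, then the number of anchors exceeds the size of the stock by $(N+3)/2$. Indeed, this holds after the opening, and the three kinds of steps change the difference by $+1$, $-1$ and $-3$, respectively. So at least two anchors remain throughout.

After the last step, send all remaining shuttles. Then apply a merge, a pass and a join:
\begin{align*}
\mid_z7\mid_r3\mid3\mid_q9\circ7\circ3\quad&\to\quad\mid_z8\circ4\mid_q9\circ7\circ3\\
&\to\quad\mid_z9\mid_q2\circ10\circ7\circ3\quad\to\quad\mid_z9\mid_q9\circ3.
\end{align*}
These moves close faces of sizes $4$, $6$ and $10$. Finally, attach one new vertex to the three remaining legs, which closes faces of sizes $10$, $10$ and $4$.

The result $G$ has no parallel edges. Every new vertex is attached to distinct old vertices, and a shuttle that is joined with an anchor starts at a vertex created by the preceding pass, which is not adjacent to the vertex of the anchor. So $G$ is a connected, cubic plane graph whose faces have even size up to $10$. It is therefore bipartite and $2$-connected.

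By Lemma \ref{lem:moves}, the last pole realises the diagram of the program, with ends $q$ and $z$. Its covers correspond to the Hamiltonian cycles of $G$. Hence, $G$ is Hamiltonian if and only if the program is solvable. We have used $O(L^2)$ moves.
\end{proof}

\subsection*{Polyhedral graphs}
In the remainder of this section, all legs are forced. We therefore write a word as a cyclic sequence of lengths, and brackets indicate that the two legs of a side are linked. The moves that we need read
\[
\text{turn: }(s,n,t)\to(s+2,[1],t+2),\qquad
\text{rung: }(s,[n],t)\to(s+1,[2],t+1),
\]
and join: $(s,n,t)\to(s+t)$. They close a face of size at most $7$ if $n\le6$, $n\le5$ and $n\le7$, respectively.

By Lemma \ref{lem:K}, there are proper poles with the words
\[
K=(3,[4],4,[1])\qquad\text{and}\qquad K'=(4,[2],5,[1]),
\]
which realise two disjoint strands and whose closed faces have size up to $7$. Glue the leg of $K$ between the sides $[1]$ and $3$ to a leg between sides of lengths $s$ and $t$. In a suitable orientation, the effect is
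\begin{equation}\label{eq:glue}
(s,t)\to(s+1,4,[4],t+3).
\end{equation}
The first of the three new legs continues the strand of the old leg, and the other two are linked.

The role of a blocked leg is now played by the pair of legs that arises from forking it.

\begin{definition}[Tame and Normal Poles]
Suppose that the legs of a pole are, in cyclic order, $N\ge2$ \emph{working legs} $r_1,\dots,r_N$ followed by $W\ge1$ \emph{shuttles}, each of which is a pair of consecutive linked legs. We write its word as
\[
(s_1,\dots,s_N;\ [e_1],f_1,\dots,[e_W],f_W),
\]
where $s_i$ is the side after $r_i$, and $e_j$ and $f_j$ are the \emph{inner side} and the \emph{front} of the $j$-th shuttle. The $W$-th shuttle is the \emph{leading} one. The pole is \emph{tame} if $s_i\le4$, $e_j\le2$ and $f_j\le6$ for all $i,j$. It is \emph{normal} if $s_i=3$, $e_j=1$ and $f_j=5$ for all $i,j$.
\end{definition}

A shuttle \emph{passes} the working leg ahead of it by a turn at its front:
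\[
([e],f,s)\to(e+2,[1],s+2).
\]
The first leg of the old shuttle takes over the role of the working leg, and the two new legs are the new shuttle. The diagram on the working legs is unchanged.

\begin{lemma}\label{lem:normalise}
A tame pole can be made normal by $N(W+1)$ passes, which close only faces of size up to $7$.
\end{lemma}
\begin{proof}
In a \emph{sweep}, the leading shuttle passes $r_1,\dots,r_N$ and becomes the first shuttle. The fronts that it closes have lengths $f_W,s_1+2,\dots,s_{N-1}+2$, all of which are at most $6$. The new word is
\[
(e_W+2,3,\dots,3;\ [1],s_N+2,[e_1],f_1,\dots,[e_{W-1}],f_{W-1}),
\]
which is tame again. After $W$ sweeps, all inner sides have length $1$, and all fronts other than the leading one have length $5$. One more sweep gives a normal pole.
\end{proof}

We call this procedure \emph{normalising}. The next lemma is the heart of the construction. Rungs make room in the word, and this room pays for one further copy of $K$.

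\begin{lemma}\label{lem:stock}
For every $W\ge2$, one can construct in time polynomial in $W$ a normal pole with $W$ shuttles and two linked working legs, which realises $W+1$ disjoint strands and whose closed faces have size up to $7$.
\end{lemma}
\begin{proof}
Say that a tame pole is of type $(N,W)$ if it has $N$ working legs and $W$ shuttles and its diagram consists only of the strands of the shuttles and of strands from $r_i$ to $r_{N+1-i}$. Normalising preserves the type.

\emph{From type $(N,W)$ to type $(N-2,W+1)$, where $N\ge4$.} Normalise. The two middle working legs are linked, so a rung can be applied between them:
\[
(3,[3],3)\to(4,[2],4).
\]
Regard the new pair of legs as a shuttle, and let it pass the remaining working legs. It closes fronts of lengths $4,5,\dots,5$ and becomes the first shuttle, with a front of length $5$. All sides $s_i$ now have length $3$ or $4$, so the pole is tame.

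\emph{From type $(2,W)$ to type $(6,W-1)$, where $W\ge2$.} Normalise, and consider the part $(f_{W-1},[e_W],f_W,[s_1],s_2)$ of the word. Apply a rung at $s_1$, let the leading shuttle pass $r_1$, and then apply \eqref{eq:glue} to the first leg of this shuttle:
\[
(5,[1],5,[3],3)\to(5,[1],6,[2],4)\to(5,3,[1],4,4)\to(5,4,4,[4],4,4,4).
\]
This closes faces of sizes $5$ and $7$. The six legs between the displayed sides are linked in a nested way, and we declare them to be the working legs. The pole is tame of type $(6,W-1)$.

\emph{The start.} Apply \eqref{eq:glue} to the leg of $K'$ between the sides $5$ and $[1]$. This gives the word $(4,[4],4,4;\ [2],6)$, which is tame of type $(4,1)$.

The first operation turns this pole into one of type $(2,2)$. The second operation, followed twice by the first, leads from type $(2,W)$ to type $(2,W+1)$. The claim follows by induction and a final normalisation.
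\end{proof}

A side $s_i=5$ cannot be swept, since it would become a front of length $7$. It can be removed at the cost of one shuttle.

\begin{lemma}\label{lem:repair}
Suppose that $e_j=1$ and $f_j=5$ for all $j$, and that $s_i\le3$ for all $i$, except for $c\in\{1,2\}$ non-consecutive sides of length $5$. If $W>c$, then the pole can be made tame with $W-c$ shuttles, closing only faces of size up to $7$ and without changing the diagram on the working legs.
\end{lemma}
\begin{proof}
Let $s_i$ be the first side of length $5$. The leading shuttle passes $r_1,\dots,r_i$. Then $s_1=\dots=s_i=3$, and the front of the shuttle has length $7$. Apply a join at this front, which closes a face of size $7$. If $i<N$, the first leg of the shuttle takes over the role of $r_{i+1}$, and $s_{i+1}$ grows by $1$, to at most $4$. If $i=N$, the shuttle fuses with the first shuttle into a single one with an inner side of length $2$. If $c=2$, treat the second side of length $5$ in the same way. On its way, the second shuttle meets only sides of length up to $4$.
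\end{proof}

\begin{lemma}\label{lem:polyhedral}
Given a program whose junctions are of types $\mathsf H$ and $\mathsf R$, one can construct in polynomial time a cubic, $3$-connected plane graph with faces of size up to $7$ that is Hamiltonian if and only if the program is solvable.
\end{lemma}
\begin{proof}
Let the program have $L$ steps. Start with the pole from Lemma \ref{lem:stock} for $W=3L+2$. The legs $r_2,\dots,r_N$ represent the row, and $r_1$ is not involved in any step. We begin each step with a freshly normalised pole. After the moves described below, we apply Lemma \ref{lem:repair} and normalise again.

\emph{Cup after $r_i$.} The leading shuttle passes $r_1,\dots,r_i$, and its legs are declared to be working legs. This gives the sides $(3,[1],5)$ after $r_i$.

\emph{Cap on $r_i$ and $r_{i+1}$.} Apply a turn at $s_i$, which gives $(5,[1],5)$. The new pair of legs is a shuttle. It passes the remaining working legs, if any, and becomes the first shuttle. One side of length $5$ is left behind.

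\emph{Junction step on the legs $y_1,\dots,y_{2h-1}$.} The leading shuttle passes all working legs up to $y_{2h-2}$. Declare its legs $p$ and $q$ to be working legs, and attach the junction pole to $y_1,\dots,y_{2h-2},p$. The sides between these legs have length $3$, so the faces closed between them have size $5$ or $6$. The sides before leg $2$ of the junction pole, between that leg and $q$, and between $q$ and $y_{2h-1}$ have the lengths
\[
(3+2,\ 1+2,\ 5)=(5,3,5).
\]
After repairing and normalising, perform a cap on $q$ and $y_{2h-1}$. This connects $y_{2h-1}$ through $q$ and $p$ to the junction, as required.

Every step decreases the number of shuttles by at most three, so at least two always remain. At the end of the program, we have $N=2$. As long as $W\ge2$, let the leading shuttle pass $r_1$ and apply a join at its front of length $5$. This removes the shuttle and gives $s_2=4$. Normalise and repeat. We arrive at the word $(3,3;\ [1],5)$. Finally, connect the two legs of the last shuttle to $r_2$ and $r_1$, which closes faces of sizes $3$, $4$ and $5$. Let $G$ be the result. It is cubic, its faces have size up to $7$, and it has $O(L^3)$ vertices.

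The last shuttle arises from a fork at a pole with three legs. By Lemma \ref{lem:moves}, this pole realises the diagram of the program, with ends $r_1$ and $r_2$, and $G$ is obtained by attaching one vertex to its three legs. Hence, $G$ is Hamiltonian if and only if the program is solvable.

It remains to show that $G$ is a $3$-connected graph. We check that all poles in the construction, including those in Lemma \ref{lem:stock}, are proper. By Lemma \ref{lem:proper}, rungs and gluings cause no problem. This leaves four operations.

\emph{Passes.} The inner side of a shuttle has length $1$, or it has length $2$ and was created by a rung or a join, so that its edge lies on a closed face. Hence, it is clean, and Lemma \ref{lem:proper} applies.

\emph{Turns in a cap.} Directly after a pass, the former inner side $b$ of the shuttle borders only closed faces, its two neighbours and the new front. If the shuttle passes another leg, this front is closed and $b$ becomes clean. Therefore, $s_1,\dots,s_{N-1}$ are clean after a sweep. A cap is a turn at some $s_i$ with $2\le i<N$, so Lemma \ref{lem:proper} applies with the neighbour $s_{i-1}$.

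\emph{Joins.} Every join takes place directly after a pass, in a pole with at least six legs. Let $a,b,e,f,g$ be consecutive sides, where $e$ and $f$ are the inner side and the front of the shuttle. The join identifies $e$ with $g$, and it turns the two legs of $f$ into one edge. The side $e$ borders only $b$ and $f$. By the previous paragraph, the only sides that $b$ borders are $a$, $e$ and $f$. As $g$ is none of $a,b,e,f$, the pole stays proper.

\emph{Junction poles.} A closed face of the junction pole shares at most one edge with any other region. The only new edge between old regions is leg $2$. It separates the side of length $1$ between $p$ and $q$, which is clean, from the side before $y_1$, which was not its neighbour.

Finally, the dual of $G$ arises from the regions of the last pole by deleting the inner side of its shuttle. So it has no loops and no parallel edges, and $G$ is a $3$-connected graph.
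\end{proof}

\section{The Main Theorem}
\begin{theorem}\label{thm-main}
Deciding Hamiltonicity is NP-complete for
\begin{enumerate}
\item cubic, $3$-connected plane graphs with faces of size up to $7$, and
\item cubic, bipartite, $2$-connected plane graphs with faces of size up to $10$.
\end{enumerate}
For every fixed $\varepsilon>0$, the first statement remains true for graphs in which all but at most $n^\varepsilon$ faces have size $6$, where $n$ is the number of vertices.
\end{theorem}
\begin{proof}
Both problems lie in NP. They are NP-hard by Lemma \ref{lem:programs}, combined with Lemma \ref{lem:polyhedral} and Lemma \ref{lem:bipartite}, respectively.

For the last claim, observe that a sweep of a normal pole closes only faces of size $6$ and changes neither the word nor the diagram. Let $m$ be the number of faces of the graph from Lemma \ref{lem:polyhedral}. Insert $\lceil m^{1/\varepsilon}\rceil$ extra sweeps before the first step of the program. The new graph has polynomial size, at least $m^{1/\varepsilon}$ vertices and at most $m$ faces of size other than $6$.
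\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-table}]
The middle column of Table \ref{t:dichotomy} consists of Theorems \ref{thm-barnette}--\ref{thm-eight}, since a bipartite graph has no face of size $9$. Every class in the right column contains one of the two classes of Theorem \ref{thm-main}.
\end{proof}

By a theorem of Stein \cite{Ste71}, the vertices of a planar triangulation can be partitioned into two induced forests if and only if its dual is Hamiltonian. Hence, Theorems \ref{thm-six} and \ref{thm-main} also give the exact degree threshold for this problem.

\begin{corollary}
Every planar triangulation of maximum degree at most $6$ has a partition of its vertices into two induced forests. For maximum degree at most $7$, it is NP-complete to decide whether such a partition exists.
\end{corollary}

\section{Prospect}\label{sec:prospect}
Theorem \ref{thm-eight} was proved with a finite list of local graph substitutions, and \cite{Sch25} asks how far this method extends. Because of the non-Hamiltonian example given there, a version for faces of size $10$ has to use $3$-connectedness or to allow exceptions. Theorem \ref{thm-main} shows that the second option is not viable. Suppose that a finite list of substitutions decreased the number of vertices, preserved Hamiltonicity in both directions, and reduced every graph of one of our two classes, within that class, to one of finitely many graphs. This would give a polynomial algorithm, and thus $\mathrm P=\mathrm{NP}$. More generally, unless $\mathrm{NP}=\mathrm{coNP}$, the non-Hamiltonian members of these classes cannot be characterised by obstructions that are checkable in polynomial time.

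Two questions remain that our method does not answer. Firstly, the graphs of Lemma \ref{lem:polyhedral} have non-trivial $3$-edge-cuts and faces of size $4$. Does the problem remain NP-complete for cyclically $5$-edge-connected graphs whose faces have sizes $5$, $6$ and $7$? Already the gadget $K$ would have to be replaced.

Secondly, the last row of Table \ref{t:dichotomy} concerns only the decision problem. The proof of Theorem \ref{thm-barnette} rests on a cancellation argument, and we do not know whether a Hamiltonian cycle in a Barnette graph can be found in polynomial time.

\appendix
\section{A List of Gadgets}\label{sec:gadgets}
Deleting a vertex from a cubic, $3$-connected plane graph and keeping its edges as legs gives a proper pole with three legs. Its sides are one shorter than the corresponding faces, and its covers correspond to the Hamiltonian cycles of the graph. The $n$-gonal \emph{prism} consists of two cycles $a_1\dots a_n$ and $b_1\dots b_n$ and the \emph{spokes} $a_ib_i$.

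\begin{lemma}\label{lem:prism}
A Hamiltonian cycle of a prism either uses exactly two consecutive spokes, or it uses all spokes and every second edge of each of the two $n$-gons. The latter requires $n$ to be even.
\end{lemma}
\begin{proof}
Any two of the pairs $\{a_ia_{i+1},b_ib_{i+1}\}$ form an edge cut. So the numbers of edges used from these pairs all have the same parity. If it is odd, then every spoke is used, and the used edges of each $n$-gon form a perfect matching. If it is even, then connectedness implies that exactly one pair is unused, and the cycle uses only the two spokes next to it.
\end{proof}

\begin{lemma}\label{lem:gamma}
There is a pole $\Gamma$ without parallel edges that has the word $\mid3\circ3\mid5$, realises a single strand, and whose closed faces have even size up to $10$.
\end{lemma}
\begin{proof}
Let $A$ be the pole obtained from the cube by cutting an edge into two legs. Both its sides have length $4$. Let $B$ consist of two vertices, each with one leg, that are connected both by an edge and through a copy of $A$. Its sides have lengths $2$ and $6$, and its closed faces have sizes $4$ and $6$. Both poles have a cover, and every cover contains both legs. So inserting $A$ or $B$ into an edge restricts the Hamiltonian cycles to those through this edge, and it enlarges the two incident faces by the lengths of the sides.

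In the hexagonal prism, insert $A$ into $a_4b_4$. Insert copies of $B$ into $b_2b_3$ and $b_5b_6$, with their short sides on the face $b_1\dots b_6$. This face now has size $10$, and the four enlarged squares have sizes $10,8,8,10$. By Lemma \ref{lem:prism}, the Hamiltonian cycles of the prism through the three chosen edges are the two with spokes $a_3b_3,a_4b_4$ and $a_4b_4,a_5b_5$. Both avoid $a_1b_1$.

Delete $a_1$. The leg at $b_1$ is blocked and the other two are forced. The sides are $a_2b_2b_1$, $b_1b_6a_6$ and $a_6a_5a_4a_3a_2$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15,font=\small]
\node[v,label=left:$b_1$] (b1) at (162:2.6) {};
\node[v,label=above:$b_2$] (b2) at (90:2.6) {};
\node[v,label=right:$b_3$] (b3) at (18:2.6) {};
\node[v,label=right:$b_4$] (b4) at (-54:2.6) {};
\node[v,label=left:$b_5$] (b5) at (234:2.6) {};
\node[v,label=below:$a_2$] (a2) at (90:1.6) {};
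\node[v,label=right:$a_4$] (a4) at (-54:1.4) {};
\node[v,label=left:$a_5$] (a5) at (234:1.4) {};
\node[v,label=below:$r$] (r) at (162:1.9) {};
\node[v,label=below:$s$] (s) at (18:1.9) {};
\node[v,label=above:$p$] (p) at (-1,1) {};
\node[v,label=right:$p'$] (pp) at (-1.25,-0.2) {};
\node[v,label=above:$q$] (q) at (1,1) {};
\node[v,label=left:$q'$] (qq) at (1.25,-0.2) {};
\node[v,label=left:$m$] (m) at (-0.6,0.4) {};
\node[v,label=right:$m'$] (mm) at (0.6,0.4) {};
\draw (b1)--(b2)--(b3)--(b4)--(b5)--(b1)--(r)--(p)--(a2)--(q)--(s)--(b3);
\draw (r)--(pp)--(a5)--(a4)--(qq)--(s) (a2)--(b2) (a4)--(b4) (a5)--(b5);
\draw (p)--(m)--(pp) (q)--(mm)--(qq);
\draw[very thick] (m)--(mm);
\end{tikzpicture}
\caption{Tutte's graph with the forced edge $mm'$}
\label{f:tutte}
\end{figure}

\begin{lemma}\label{lem:K}
There are proper poles $K=(3,[4],4,[1])$ and $K'=(4,[2],5,[1])$ with four forced legs, which realise two disjoint strands and whose closed faces have size up to $7$.
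\end{lemma}
\begin{proof}
\emph{A forced edge.} We recall Tutte's construction \cite{Tut46}, see Figure \ref{f:tutte}. In the pentagonal prism, replace $a_1$ by a triangle $pp'r$ whose vertices are adjacent to $a_2,a_5,b_1$, in this order. Replace $a_3$ by a triangle $qq's$ whose vertices are adjacent to $a_2,a_4,b_3$. Subdivide $pp'$ and $qq'$ by $m$ and $m'$, and add the edge $mm'$. The result is $3$-connected and has faces of size up to $6$.

A Hamiltonian cycle avoiding $mm'$ would contain $pmp'$ and $qm'q'$, and hence $rb_1$ and $sb_3$. It would give a Hamiltonian cycle of the prism through $a_1b_1$ and $a_3b_3$, contrary to Lemma \ref{lem:prism}. On the other hand, there are the Hamiltonian cycles
\[
m'\,m\,p\,r\,p'\,a_5\,a_4\,q'\,s\,b_3\,b_4\,b_5\,b_1\,b_2\,a_2\,q
\quad\text{and}\quad
m'\,m\,p'\,a_5\,b_5\,b_1\,r\,p\,a_2\,b_2\,b_3\,b_4\,a_4\,q'\,s\,q.
\]
Delete $m$. We obtain a pole with sides of lengths $4,5,3$ in which one leg $*$, lying between the sides $4$ and $5$, is in every cover. Each of the other two legs is in some cover.

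\emph{Shortening the sides.} In a pole with three legs, add the vertices and edges of a rung to any two of the legs. Checking the three possible pairs of used legs shows that the covers of the old and the new pole correspond to each other, with the roles of these two legs interchanged. Do this three times, always at the side of length $5$. Marking the other legs by dots, the cyclic words are
\[
(4*5\cdot3\,\cdot)\to(5\cdot2*4\,\cdot)\to(2\cdot3*5\,\cdot)\to(3\cdot4\cdot2\,*).
\]
Each step closes a face of size $7$. Call the resulting proper pole $\Phi$. Replacing a vertex of a graph by $\Phi$ restricts the Hamiltonian cycles to those through the edge $*$. It enlarges the two faces at this edge by $1$ and $2$, in either order, and the third face by $3$. It also preserves $3$-connectedness, since it glues two simple duals along a triangle.

\emph{A blocked edge.} Let $u$ be a vertex of the cube with neighbours $x,y,z$. Denote the faces at $u$ by $F_{xy},F_{yz},F_{zx}$, according to the neighbours they contain, and the remaining faces at $x,y,z$ by $F_x,F_y,F_z$. Replace $x$ and $y$ by copies of $\Phi$, with the legs $*$ directed towards $u$, such that the faces grow as follows.
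\begin{center}
\begin{tabular}{l|cccccc}
&$F_{xy}$&$F_{yz}$&$F_{zx}$&$F_x$&$F_y$&$F_z$\\\hline
Copy at $x$&$+1$&&$+2$&$+3$&&\\
Copy at $y$&$+2$&$+1$&&&$+3$&\\\hline
Size&$7$&$5$&$6$&$7$&$7$&$4$
\end{tabular}
\end{center}
The cube has a Hamiltonian cycle through $xu$ and $uy$. So the new graph is Hamiltonian, and all its Hamiltonian cycles avoid $uz$. Deleting $z$ gives a proper pole with the word $\mid5\circ4\mid3$ that realises a single strand.

\emph{The poles $K$ and $K'$.} A fork gives the word $(6,[1],5,[3])$. Now apply a turn at the side $6$, a rung at the side $[5]$, a turn at the side $6$ and a rung at the side $[4]$:
\[
(6,[1],5,[3])\to([1],3,[5],5)\to([1],4,[2],6)\to(3,[4],4,[1])\to(4,[2],5,[1]).
\]
These moves close faces of sizes $7,7,7$ and $6$. Each turn connects the two strands and adds a new one. Both turns take place next to a side of length $1$, so all these poles are proper by Lemma \ref{lem:proper}. The last two are $K$ and $K'$.
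\end{proof}
\end{document}
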